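\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Roots and functional equations in formal power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the semigroup, under composition, of formal power series of order at least two over an algebraically closed field of characteristic zero. Pakovich proved that the decompositions of an element of $\Gamma$ of order $n$ are classified by the ordered factorizations of $n$. We give a short direct proof, which consists in extracting one root for each factor. The same operation proves the other principal theorems of his paper, including the answer to a question of Horwitz and Rubel and the theorem on right amenable subsemigroups of $\Gamma$.
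\end{abstract}

\maketitle

\section{Introduction}

Throughout, the field $k$ is algebraically closed and has characteristic zero. The \emph{order} $\ord A$ of a non-zero series $A\in k[[z]]$ is the lowest exponent occurring in $A$. We write $k_n[[z]]$ for the set of series of order $n$, and put $\Gamma=\bigcup_{n\geq 2}k_n[[z]]$. Orders multiply under composition, so $\Gamma$ is a semigroup, while $k_1[[z]]$ is a group. The symbols $A^n$, $A^{\circ n}$, and $A^{-1}$ stand for the ordinary power, the iterate, and the compositional inverse.

A \emph{decomposition} of $A\in\Gamma$ is a representation
\begin{equation}\label{dec}
A=A_1\circ A_2\circ\dots\circ A_r,\qquad A_i\in\Gamma,\quad r\geq 2.
\end{equation}
It is \emph{equivalent} to a decomposition $A=\widehat A_1\circ\dots\circ\widehat A_r$ of the same length if
\begin{equation}\label{equiv}
A_i=\mu_{i-1}\circ\widehat A_i\circ\mu_i^{-1},\qquad 1\leq i\leq r,
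\end{equation}
for some $\mu_0,\dots,\mu_r\in k_1[[z]]$ with $\mu_0=\mu_r=z$. A \emph{B\"ottcher function} of a series $A\in\Gamma$ of order $n$ is a series $\beta_A\in k_1[[z]]$ such that $A=\beta_A\circ z^n\circ\beta_A^{-1}$.

In this note, we give simpler proofs of Theorems 1.1--1.6 of Pakovich's paper \cite{pak}, whose numbering we keep. Our main concern is the first of them, a counterpart for $\Gamma$ of Ritt's theory of polynomial decompositions \cite{ritt}.

\begin{theorem}\label{t1}
Fix $A\in\Gamma$ of order $n$ and a B\"ottcher function $\beta_A$. Any decomposition \eqref{dec} is equivalent to
\begin{equation}\label{std}
A=(\beta_A\circ z^{n_1})\circ z^{n_2}\circ\dots\circ z^{n_{r-1}}\circ(z^{n_r}\circ\beta_A^{-1}),
\end{equation}
where $n_i=\ord A_i$. Consequently, the tuple $(n_1,\dots,n_r)$ gives a bijection between the equivalence classes of decompositions of $A$ and the ordered factorizations $n=n_1\cdots n_r$ with $r\geq 2$ and all $n_i\geq 2$.
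\end{theorem}

The next two results involve the \emph{transition group} of $A\in\Gamma$,
\[
G_A=\{\phi\in k_1[[z]]\mid A\circ\phi=A\}.
\]

\begin{theorem}\label{t2}
Suppose that $\ord A=n\geq 2$ and $\ord F=nm$, where $m\geq 1$. Then $G_A\subseteq G_F$ if and only if $F=X\circ A$ for some $X\in k_m[[z]]$. In particular, two series $A,B\in\Gamma$ of equal order have the same transition group exactly when $B\in k_1[[z]]\circ A$.
\end{theorem}

\begin{theorem}\label{t3}
For $A,B\in\Gamma$, there are non-zero $X,Y\in zk[[z]]$ with $X\circ A=Y\circ B$ if and only if each element of $G_A$ commutes with each element of $G_B$.
\end{theorem}

Horwitz and Rubel \cite{hr} asked for a description of the factors of an even composition. The following theorem provides it in $\Gamma$, for symmetries of any order.

\begin{theorem}\label{t4}
Suppose that $A_1,A_2\in\Gamma$ have orders $n_1,n_2$, and that $A_1\circ A_2=z^rR(z^m)$ with $R\in k[[z]]$, $m\geq 2$, $r\geq 0$. Then $n_1n_2\equiv r\pmod m$, and
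\[
A_1=z^{n_1}\circ\mu^{-1},\qquad A_2=\mu\circ z^{n_2}R_2(z^m)
\]
for some $\mu\in k_1[[z]]$ and $R_2\in k[[z]]$.
\end{theorem}

This is slightly more precise than the statement in \cite{pak}. There the factors are $z^{r_1}R_1(z^{m/\gcd(r_2,m)})\circ\mu^{-1}$ and $\mu\circ z^{r_2}R_2(z^m)$ with $r_1r_2\equiv r\pmod m$. Theorem \ref{t4} says that one can take $r_1=n_1$, $r_2=n_2$, and $R_1=1$.

A semigroup $S$ is \emph{right amenable} if some finitely additive probability measure $\nu$ on the set of all its subsets satisfies $\nu(\{s\in S\mid sa\in T\})=\nu(T)$ whenever $a\in S$ and $T\subseteq S$. It is \emph{right reversible} if $Sa\cap Sb\neq\emptyset$ for all $a,b\in S$. For finitely generated subsemigroups of $\Gamma$, both properties are characterized in \cite{amf}. The next theorem requires no finiteness assumption, and is a consequence of the one after it.

\begin{theorem}\label{t5}
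If a subsemigroup $S$ of $\Gamma$ is right amenable, or merely right reversible, then $\beta^{-1}\circ S\circ\beta$ consists of monomials for some $\beta\in k_1[[z]]$.
\end{theorem}

\begin{theorem}\label{t6}
Fix $A,B\in\Gamma$ and B\"ottcher functions $\beta_A,\beta_B$. Then $\beta_A=\beta_B\circ cz$ for some $c\in k^*$ if and only if for every $l,s\geq 1$ there are non-zero $X,Y\in zk[[z]]$ with $X\circ A^{\circ l}=Y\circ B^{\circ s}$.
\end{theorem}

The only earlier proofs of these theorems known to us are those of \cite{pak}. They begin by solving $z^n\circ\mu_1=\mu_2\circ z^n$ and then $F=X\circ A$ in terms of B\"ottcher functions, which leads to Theorem \ref{t2}. Theorem \ref{t1} follows by induction from Theorem \ref{t2} and a cancellation theorem. Theorems \ref{t3} and \ref{t4} need, in addition, a characterization of symmetric series by their transition groups, and Theorem \ref{t6} is derived from Theorem \ref{t3}.

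We use instead the fact that a series of order $n$ is the $n$th power of a series of order one. Each of Theorems \ref{t1}, \ref{t2}, \ref{t4}, and \ref{t6} follows from root extraction in a few lines, independently of the others and without transition groups, except where these occur in the statement. Theorem \ref{t3} follows from Theorem \ref{t2} by a single product formula.

The tools themselves are classical. Root extraction is the usual way to obtain the local normal form of a holomorphic map \cite[\S 2]{for}, and it also underlies algorithms for polynomial decomposition \cite{kl}. Groups of the type $G_A$ were applied to analytic functional equations in \cite{hs} and \cite{lys}. A product over a finite group, as in our proof of Theorem \ref{t3}, appears for another purpose in \cite[\S 3]{pak}. Our proof of Theorem \ref{t6} is related to arguments in \cite{dw} and \cite{sha}, which follow the gap between the first two terms of a series. The passage from Theorem \ref{t6} to Theorem \ref{t5} is that of \cite{pak}.

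The second section contains the two standard facts that we need, with proofs. The third treats decompositions, the fourth transition groups, and the fifth iterates and amenability.

\section{Roots and B\"ottcher functions}

\subsection{Roots of formal power series}
Let $U_n$ be the group of $n$th roots of unity in $k$. For $u\in zk[[z]]$ and a positive rational $q$, we put $(1+u)^q=\sum_{j\geq 0}\binom{q}{j}u^j$. These powers obey the usual laws of exponents and are compatible with substitution.

\begin{lemma}\label{root}
A series $F$ of order $nd$, where $n,d\geq 1$, has an $n$th root $f$ of order $d$, and its $n$th roots are exactly the series $\eps f$, $\eps\in U_n$. If $F\in z^{nd}k[[z^m]]$ for some $m\geq 1$, then all of them lie in $z^dk[[z^m]]$.
\end{lemma}

\begin{proof}
Write $F=c^nz^{nd}(1+u)$ with $c\in k^*$ and $u\in zk[[z]]$, and take $f=cz^d(1+u)^{1/n}$. If $u$ is a series in $z^m$, then so is $(1+u)^{1/n}$. There are no roots other than the $\eps f$, because $g^n-f^n=\prod_{\eps\in U_n}(g-\eps f)$ and $k[[z]]$ has no zero divisors.
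\end{proof}

\subsection{Existence of B\"ottcher functions}
The next lemma is classical (see \cite[\S 9]{mil} for the analytic version). We include a proof to keep the note self-contained.

\begin{lemma}\label{bot}
Every $A\in\Gamma$ has a B\"ottcher function.
\end{lemma}

\begin{proof}
Write $A=c^{n-1}z^nV$ with $c\in k^*$ and $V(0)=1$, and put $V_j=V\circ A^{\circ j}$ for $j\geq 0$. Since $V_j\equiv 1\pmod{z^{n^j}}$, the product $w=cz\prod_{j\geq 0}V_j^{1/n^{j+1}}$ converges $z$-adically to a series of order one. We have
\[
w\circ A=c^nz^nV_0\prod_{j\geq 1}V_j^{1/n^j}=w^n,
\]
so $\beta_A=w^{-1}$ is a B\"ottcher function.
\end{proof}

\section{Decompositions of formal power series}

\subsection{Arbitrary series}
We extract roots from left to right, and then correct them by roots of unity.

\begin{proof}[Proof of Theorem \ref{t1}]
Put $w_0=\beta_A^{-1}$. By Lemma \ref{root}, we can choose successively $w_1,\dots,w_r\in k_1[[z]]$ such that
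\begin{equation}\label{chain}
w_{i-1}\circ A_i=w_i^{n_i},\qquad 1\leq i\leq r.
\end{equation}
Then $w_r^n=w_0\circ A_1\circ\dots\circ A_r=w_0\circ A=w_0^n$, so $w_0=\eps w_r$ with $\eps\in U_n$. Multiply each $w_i$, $0\leq i\leq r$, by $\eps^{n/(n_1\cdots n_i)}$. This preserves \eqref{chain}, leaves $w_0$ unchanged, and turns $w_r$ into $w_0$. Now
\[
A_i=w_{i-1}^{-1}\circ z^{n_i}\circ w_i,\qquad w_0=w_r=\beta_A^{-1},
\]
which is the equivalence \eqref{equiv} between \eqref{dec} and \eqref{std}, with $\mu_i=w_i^{-1}$ for $0<i<r$.

Equivalent decompositions have the same tuple of orders, and every ordered factorization of $n$ is realized by \eqref{std}. This gives the bijection.
\end{proof}

\subsection{Symmetric series}
Here one root is enough.

\begin{proof}[Proof of Theorem \ref{t4}]
The series $A=A_1\circ A_2$ has order $n_1n_2$, and all its exponents are congruent to $r$ modulo $m$. Hence $n_1n_2\equiv r\pmod m$ and $A\in z^{n_1n_2}k[[z^m]]$. Write $A_1=w^{n_1}$ with $w\in k_1[[z]]$. Then $w\circ A_2$ is an $n_1$th root of $A$, so it equals $z^{n_2}R_2(z^m)$ for some $R_2\in k[[z]]$ by Lemma \ref{root}. Take $\mu=w^{-1}$.
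\end{proof}

\section{The equations $F=X\circ A$ and $X\circ A=Y\circ B$}

Let $A\in\Gamma$ have order $n$, and write $A=w^n$ with $w\in k_1[[z]]$. The equality $A\circ\phi=A$ reads $(w\circ\phi)^n=w^n$, which means that $w\circ\phi=\eps w$ for some $\eps\in U_n$. Therefore,
\begin{equation}\label{group}
G_A=\{w^{-1}\circ\eps z\circ w\mid\eps\in U_n\}
\end{equation}
is a cyclic group of order $n$.

\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{group}, the inclusion $G_A\subseteq G_F$ holds if and only if $F\circ w^{-1}$ is unchanged by all substitutions $z\mapsto\eps z$, $\eps\in U_n$. This means that $F\circ w^{-1}=X(z^n)$ for some $X\in k[[z]]$, that is, $F=X\circ A$. The order of such an $X$ is necessarily $m$. The last assertion is the case $m=1$, in which both groups have $n$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If $F=X\circ A=Y\circ B$ with non-zero $X,Y\in zk[[z]]$, then $F\in\Gamma$, and both $G_A$ and $G_B$ lie in the cyclic group $G_F$. Conversely, assume that these two groups commute elementwise, and consider the series
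\[
F=\prod_{\psi\in G_B}(A\circ\psi)
\]
of order $\ord A\cdot\ord B$. Substituting an element of $G_B$ permutes the factors. Substituting $\phi\in G_A$ fixes each factor, since $A\circ\psi\circ\phi=A\circ\phi\circ\psi=A\circ\psi$. Thus $G_F$ contains $G_A$ and $G_B$, and Theorem \ref{t2} gives $F=X\circ A=Y\circ B$.
\end{proof}

\section{Iterates and right amenability}

\subsection{The equation $X\circ A^{\circ l}=Y\circ B^{\circ s}$}
A solution for a single pair $l,s$ already forces $\beta_B^{-1}\circ\beta_A$ to be linear up to high order.

\begin{proof}[Proof of Theorem \ref{t6}]
Put $N=(\ord A)^l$ and $M=(\ord B)^s$, so that
\[
A^{\circ l}=\beta_A\circ z^N\circ\beta_A^{-1},\qquad B^{\circ s}=\beta_B\circ z^M\circ\beta_B^{-1}.
\]
If $\beta_A=\beta_B\circ cz$, then $X=c^{NM}z^M\circ\beta_A^{-1}$ and $Y=z^N\circ\beta_B^{-1}$ form a solution, as both sides of the equation are equal to $z^{NM}\circ\beta_B^{-1}$.

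Conversely, let $F=X\circ A^{\circ l}=Y\circ B^{\circ s}$ have order $d$, and write $F=f^d$ with $f\in k_1[[z]]$. Then
\[
(f\circ\beta_A)^d=X\circ\beta_A\circ z^N
\]
is a series in $z^N$ of order $d$, so $f\circ\beta_A\in zk[[z^N]]$ by Lemma \ref{root}. In the same way, $f\circ\beta_B\in zk[[z^M]]$. Both series are thus linear modulo $z^{t+1}$, where $t=\min(N,M)$. Since reduction modulo $z^{t+1}$ respects composition, the same is true of
\[
\beta_B^{-1}\circ\beta_A=(f\circ\beta_B)^{-1}\circ(f\circ\beta_A).
\]
The left side does not depend on $l$ and $s$, while $t$ can be made arbitrarily large. Hence $\beta_B^{-1}\circ\beta_A=cz$ for some $c\in k^*$.
\end{proof}

\subsection{Subsemigroups of $\Gamma$}
It remains to apply Theorem \ref{t6} to pairs of elements of $S$.

\begin{proof}[Proof of Theorem \ref{t5}]
If $S$ is right amenable, then $\nu(Sa)=\nu(\{s\in S\mid sa\in Sa\})=1$ for every $a\in S$, so any two sets $Sa$ and $Sb$ meet. We may therefore assume that $S$ is right reversible.

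Choose a B\"ottcher function for each element of $S$ by Lemma \ref{bot}, and fix $A\in S$. Let $B\in S$ have order $m$. By right reversibility, the equation $X\circ A^{\circ l}=Y\circ B^{\circ s}$ is solvable in $S$ for all $l,s\geq 1$. Theorem \ref{t6} gives $\beta_A=\beta_B\circ cz$ with $c\in k^*$, whence
\[
\beta_A^{-1}\circ B\circ\beta_A=c^{-1}z\circ z^m\circ cz=c^{m-1}z^m.
\]
Thus $\beta=\beta_A$ has the required property.
\end{proof}

\end{document}
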